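\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dv}{\operatorname{div}}

\title{Total Variation Expansions for Numerical Periodic Measures of Stochastic Differential Equations}
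\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the periodic measure of the Euler--Maruyama scheme for a time periodic stochastic differential equation, the scheme being truncated when the coefficients grow superlinearly. The coefficients are smooth and of polynomial growth. The noise may depend on time and state and may be degenerate. Under H\"ormander, Lyapunov and irreducibility conditions, we prove that the numerical periodic measure has, at every phase, an expansion to all orders in the step size in every polynomially weighted total variation norm. The terms of the expansion are Schwartz functions solving periodic Fokker--Planck equations. The first order term never vanishes identically, so the order of the scheme is exactly one. Extrapolation gives any prescribed order for test functions that are only measurable. One step size threshold serves all orders and all weights. We also obtain a first order bound for variable steps.
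\end{abstract}

\section{Introduction}

The law of a noisy system under periodic forcing does not usually settle to a single limit. It approaches a periodic family of laws, called a periodic measure. This notion and its relation to the random periodic solutions of Zhao and Zheng \cite{ZZ} were developed by Feng and Zhao \cite{FZ}, and geometric ergodicity was proved by Feng, Zhao and Zhong \cite{FZZ}. Seasonal temperature models \cite{BB} and stochastic resonance \cite{BPSV} are typical applications. There one often wants the probability of an event at a given phase of the forcing, and it has to be computed numerically.

Feng, Liu and Zhao \cite[Theorem 5.1]{FLZ} proved that the Euler--Maruyama scheme with step $h$ satisfies
\begin{equation}\label{old}
\Big|\int\phi\,d\bar\rho-\int\phi\,d\bar{\hat\rho}^{\,h}\Big|=O(h),
\end{equation}
where $\bar\rho$ and $\bar{\hat\rho}^{\,h}$ are the averages over one period of the exact and numerical periodic measures. Their test function $\phi$ is smooth, their drift is globally Lipschitz and dissipative in each coordinate, and their diffusion coefficient is bounded, uniformly elliptic and independent of time. Feng, Liu, Liu and Zhao \cite{FLLZ} later treated locally Lipschitz drifts by a semi-implicit scheme, with an error analysis in Wasserstein distance. Lu and Zhao \cite{LZ} recently obtained a Wasserstein rate for a truncated scheme with non-degenerate $\alpha$-stable noise.

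More is known for autonomous equations. Expansions of the stationary error for smooth test functions go back to Talay and Tubaro \cite{TT}; see also \cite{DF,AVZ,LMS}. On a finite horizon, measurable test functions and densities were treated in \cite{BT,KM,BCP,Rey}. In the long run and in total variation, Pag\`es and Panloup \cite{PP} considered Lipschitz, uniformly elliptic equations with decreasing steps. They obtained the rate $h$ for additive noise and $h^{1-\varepsilon}$ for multiplicative noise, and asked whether the $\varepsilon$ can be removed. For superlinear drifts, the total variation rate $h|\log h|$ was proved for overdamped Langevin equations in \cite{PWW}, and every order below $1/2$ for bounded elliptic multiplicative noise in \cite{LMY}. The rate $h|\log h|$ is known in Wasserstein distance for superlinear equations with multiplicative noise \cite{LWWZ}.

In this paper the equation is
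\begin{equation}\label{sde}
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_s=x\in\R^d,
\end{equation}
where $W$ is an $r$-dimensional Brownian motion and $b,\sigma$ are $\tau$-periodic in $t$. Both coefficients may grow polynomially, and ellipticity is replaced by a H\"ormander condition. Let $\rho_t$ be the periodic measure of \eqref{sde}, and let $\hat\rho_i^h$ be that of the (truncated) Euler--Maruyama scheme with $h=\tau/N$. Our main result, Theorem \ref{main}, gives smooth, rapidly decreasing functions $q_1,q_2,\ldots$ such that, for all $m$ and $p$,
\begin{equation}\label{new}
\max_i\ \sup_{|\phi|\le1+|x|^p}\Big|\int\phi\,d\hat\rho^h_i-\int\phi\,d\rho_{ih}-\sum_{k=1}^mh^k\int\phi(x)q_k(ih,x)\,dx\Big|\le C_{m,p}h^{m+1}.
\end{equation}
The supremum is over Borel functions. We also show that $q_1\not\equiv0$ for every equation in our class.

The case $m=0$ already strengthens \eqref{old}: it needs no average over the phase, no regularity of $\phi$, no global Lipschitz condition and no ellipticity. It covers the stochastic resonance model without the modification of the drift made in \cite{FLZ}, and also its inertial version. For larger $m$, \eqref{new} yields approximations of any order in total variation. To our knowledge, both \eqref{new} and its case $m=0$ are new in this generality even for autonomous equations. Theorem \ref{variable} removes the $\varepsilon$ of \cite{PP} under our conditions, for steps such as $h_n=cn^{-\theta}$ with $0<\theta<1$. On the other hand, we require $C^\infty$ coefficients, and our constants and step size threshold are not explicit. Several of the works above need less smoothness or track the dimension.

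The proof uses the forward equation, so that all derivatives fall on the functions $q_k$ and none on $\phi$. Constructing correctors from a hierarchy of adjoint equations is an idea from weak backward error analysis \cite{DF,LMS}. Deducing stationary errors from geometric ergodicity is also classical \cite{SS}, and a minorisation was transferred from a diffusion to its discretisation in \cite{BH}. The point here is that finite time convergence in total variation \emph{without any rate} gives enough stability for an expansion to all orders. We need neither derivative bounds for the backward equation nor quantitative non-degeneracy of the scheme.

Section 2 contains the assumptions and two general lemmas. In Section 3 we prove exponential convergence to $\rho_t$ and solve the periodic Fokker--Planck equation in the Schwartz class. Section 4 establishes ergodicity of the scheme uniformly in the step size. The error expansion is proved in Section 5, and Section 6 gives examples.

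\section{Preliminary results and notation}

\subsection{Transition probabilities and periodic measures}

Write $X_t^{s,x}$ for the solution of \eqref{sde} and $P(t,s,x,\cdot)$ for its law. The actions on functions and on measures are denoted by $P(t,s)$ and $P^*(t,s)$, and similarly for other kernels. A \emph{periodic measure} is a family of probability measures with $P^*(t,s)\rho_s=\rho_t$ and $\rho_{t+\tau}=\rho_t$. We identify a density with the measure it defines.

Put $\jx=(1+|x|^2)^{1/2}$, $a=\sigma\sigma^T$ and
\[
\cL=\sum_ib_i(t,x)\partial_i+\frac12\sum_{i,j}a_{ij}(t,x)\partial_{ij},\qquad \cK=\cL^*-\partial_t .
\]
Let $\sigma_1,\ldots,\sigma_r$ be the columns of $\sigma$ and $\tilde b=b-\frac12\sum_j(\sigma_j\cdot\nabla)\sigma_j$. The vector fields $Z_0=\partial_t+\tilde b\cdot\nabla$ and $Z_j=\sigma_j\cdot\nabla$ on $\R^{1+d}$ satisfy $\partial_t+\cL=Z_0+\frac12\sum_{j\ge1}Z_j^2$. Define
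\[
\cV_0=\{Z_1,\ldots,Z_r\},\qquad \cV_{k+1}=\cV_k\cup\{[Z_j,U]:U\in\cV_k,\ 0\le j\le r\}.
\]
These fields have no $\partial_t$ component, so we regard them as $\R^d$-valued. Finally, $\cS_\tau$ is the space of smooth functions on $\R^{1+d}$, $\tau$-periodic in $t$, all of whose derivatives are $O(\jx^{-p})$ for every $p$, uniformly in $t$.

\subsection{Assumptions and two general lemmas}

The following conditions are in force throughout, with a fixed $\ell\ge1$.

\medskip\noindent{\bf Condition (1)} {\it The functions $b,\sigma$ are $C^\infty$ and $\tau$-periodic in $t$, and $|\partial^\alpha b|+|\partial^\alpha\sigma|\le C_\alpha\jx^\ell$ for every multi-index $\alpha$ in $(t,x)$.}

\medskip\noindent{\bf Condition (2)} {\it (H\"ormander condition) There are $k_0,\ell_0\ge0$ and $c>0$ such that $\sum_{U\in\cV_{k_0}}(U(t,x)\cdot\eta)^2\ge c\jx^{-\ell_0}|\eta|^2$ for all $t,x,\eta$.}

\medskip\noindent{\bf Condition (3)} {\it (Lyapunov condition) There is a smooth function $V(x)\ge\jx$ with $|\partial^\alpha V|\le C\jx^\ell$ for $|\alpha|\le3$, such that for every integer $p\ge1$ there are $\beta_p,c_p>0$ with $\cL V^p\le-\beta_pV^p+c_p$.}

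\medskip\noindent{\bf Condition (4)} {\it (Irreducibility) For all $x,y$ there is $n\ge1$ such that $P(n\tau,0,x,\cdot)$ and $P(n\tau,0,y,\cdot)$ are not mutually singular.}

\begin{remark}\label{compare}
For $V=1+|x|^2$ we have $\cL V^p\le pV^{p-1}(2x\cdot b+(2p-1)|\sigma|^2)$. So Condition (3) holds if, for some $\theta\ge2$ and $\beta>0$, $x\cdot b\le-\beta|x|^\theta+C$ and $|\sigma|^2=o(|x|^\theta)$ uniformly in $t$. Uniform ellipticity gives Condition (2) with $k_0=0$, and Condition (4) by Lemma \ref{control}. Thus the hypotheses of \cite[Theorem 5.1]{FLZ} imply ours. Condition (4) is necessary for convergence in total variation to a common periodic measure.
\end{remark}

For a signed measure $\nu$ and an integer $p\ge0$, set
\[
\|\nu\|_p=\int V^p\,d|\nu|=\sup_{|\phi|\le V^p}\int\phi\,d\nu .
\]
The supremum is the same over Borel functions and over $C_c^\infty$. In particular $\|\cdot\|_0$ is the total variation norm. It\^o's formula for $e^{\beta_pt}V^p(X_t)$, localisation and Fatou's lemma show that the solution does not explode and that, with $K_p=c_p/\beta_p$,
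\begin{equation}\label{mom}
P(t,s)V^p\le e^{-\beta_p(t-s)}V^p+K_p,\qquad p\ge1.
\end{equation}

The first lemma is a form of Harris' theorem. Its contraction step is that of Hairer and Mattingly \cite{HM}; a periodic version is in \cite{LZ}.

\begin{lemma}\label{harris}
Let $M(t,s,x,\cdot)$, for $s\le t$ in a set $I\subset\R$, be Markov transition probabilities satisfying \eqref{mom} with some positive constants $\beta_p,K_p$. Suppose that $I$ contains points $(s_j)_{j\in\Z}$ with $\beta_1^{-1}\log4\le s_{j+1}-s_j\le T_1$, and that for some $\alpha\in(0,1)$
\begin{equation}\label{dob}
\|M^*(s_{j+1},s_j)(\delta_x-\delta_y)\|_0\le2-2\alpha\quad\text{whenever }V(x)+V(y)\le8K_1.
\end{equation}
Then there are $\lambda=\lambda(\alpha,T_1)>0$ and constants $C_p$, depending only on the constants above, such that for $p\ge0$
\begin{equation}\label{contr}
\|M^*(t,s)\nu\|_p\le C_pe^{-\lambda(t-s)}\|\nu\|_{p+1}\quad\text{if }\nu(\R^d)=0 .
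\end{equation}
If $I$ and $M$ are $\tau$-periodic, then $M$ has a unique periodic measure $\mu_t$. It satisfies $\|\mu_t\|_p\le K_p$ for $p\ge1$, and
\begin{equation}\label{conv}
\|M(t,s,x,\cdot)-\mu_t\|_p\le C_pe^{-\lambda(t-s)}V^{p+1}(x).
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=\alpha/(2K_1)$, $\|\nu\|_*=\|\nu\|_0+\eta\|\nu\|_1$, $w=V(x)+V(y)$ and $\mu=M^*(s_{j+1},s_j)(\delta_x-\delta_y)$. By \eqref{mom}, $\|\mu\|_1\le w/4+2K_1$. If $w\ge8K_1$, then $\eta w\ge4\alpha$ and $\|\mu\|_*\le2+\eta w/2$. If $w\le8K_1$, then $\|\mu\|_*\le2-\alpha+\eta w/4$. In both cases $\|\mu\|_*\le(1-\alpha/3)(2+\eta w)$. A non-zero measure of mass zero can be written as
\begin{equation}\label{split}
\nu=\frac1{\nu^+(\R^d)}\iint(\delta_x-\delta_y)\,\nu^+(dx)\nu^-(dy).
\end{equation}
Hence each $M^*(s_{j+1},s_j)$ contracts $\|\cdot\|_*$ on such measures by the factor $1-\alpha/3$. The interval $[s,t]$ contains at least $(t-s)/T_1-2$ complete blocks $[s_j,s_{j+1}]$. Using \eqref{mom} at its two ends, we get $\|M^*(t,s)\nu\|_1\le Ce^{-2\lambda(t-s)}\|\nu\|_1$. Now let $\mu=M^*(t,s)(\delta_x-\delta_y)$. By the Cauchy--Schwarz inequality and \eqref{mom},
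\[
\|\mu\|_p^2\le\|\mu\|_0\|\mu\|_{2p}\le Ce^{-2\lambda(t-s)}\big(V^{p+1}(x)+V^{p+1}(y)\big)^2 .
\]
Together with \eqref{split} this gives \eqref{contr}.

Applying \eqref{contr} to $\nu=M(s,s',0,\cdot)-\delta_0$ shows that $M(t,s,0,\cdot)$ is Cauchy in every $\|\cdot\|_p$ as $s\to-\infty$. Its limit $\mu_t$ is a periodic measure with the stated moments, and \eqref{conv} is \eqref{contr} for $\nu=\delta_x-\mu_s$. Any periodic measure $\mu'$ satisfies $\mu'_t=\int M(t,t-n\tau,x,\cdot)\mu'_t(dx)$, which tends to $\mu_t$ by dominated convergence.
\end{proof}

The second lemma is a qualitative version of the regularisation lemmas of \cite{BCP}. We use the notation of \cite{Nu} for Malliavin calculus.

\begin{lemma}\label{mall}
Let $F_k$ be $\R^d$-valued Wiener functionals, bounded in $\D^{2,p}$ for every $p<\infty$, with $F_k\to F$ in $L^2$. If the Malliavin matrix $\gamma$ of $F$ is almost surely invertible, then the law of $F_k$ converges to that of $F$ in total variation.
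\end{lemma}

\begin{proof}
By weak compactness $F\in\D^{2,p}$. The chaos expansion gives $\|G\|_{\D^{1,2}}^2\le C\|G\|_{L^2}\|G\|_{\D^{2,2}}$, so the Malliavin matrices $\gamma_k$ converge to $\gamma$ in probability. Let $\psi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $G_k=\psi(\det\gamma_k/\varepsilon)$. For fixed $\varepsilon$, $G_k\gamma_k^{-1}$ is bounded in every $\D^{1,p}$. For $\phi\in C_c^\infty$ with $|\phi|\le1$, integration by parts therefore gives
\[
|\E[\partial_i\phi(F_k)G_k]|=\Big|\E\Big[\phi(F_k)\,\delta\Big(\sum_jG_k(\gamma_k^{-1})_{ij}DF_k^j\Big)\Big]\Big|\le C_\varepsilon .
\]
Apply this to the translates of $\phi$. If $\phi_\eta$ is a mollification of $\phi$ at scale $\eta$, we obtain
\[
|\E(\phi-\phi_\eta)(F_k)|\le C_\varepsilon\eta+2\,\mathbb P(\det\gamma_k\le2\varepsilon),
\]
and the same bound for $F$. Also $|\E\phi_\eta(F_k)-\E\phi_\eta(F)|\le C\eta^{-1}\E|F_k-F|$. Take the supremum over $\phi$, and let $k\to\infty$, $\eta\to0$ and $\varepsilon\to0$ in this order.
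\end{proof}

\section{Exponential decay and regularity for the Fokker--Planck equation}

\subsection{Exponential decay in weighted total variation}

Choose $\chi_R\in C_c^\infty(\R^d)$ equal to $1$ on $\{V\le R+1\}$. Let $X^{R,x}$ solve \eqref{sde} from $(0,x)$ with coefficients $\chi_Rb$ and $\chi_R\sigma$. It agrees with $X^{0,x}$ until the exit from $\{V\le R\}$. Since $V(X_t)-c_1t$ is a supermartingale,
\begin{equation}\label{loc}
\|P(T,0,x,\cdot)-\mathrm{Law}(X_T^{R,x})\|_0\le2(V(x)+c_1T)/R.
\end{equation}
For coefficients that are bounded with all their derivatives we use two standard facts \cite{Nu,BT}. The solution is $L^2$-continuous in its initial point, and Euler approximations converge to it in $L^2$ as the mesh tends to zero. Moreover, on a bounded time interval, the solution and its Euler approximations are bounded in every $\D^{2,p}$, uniformly in the grid and for bounded initial points. (Their first and second Malliavin derivatives solve linear equations with bounded coefficients, to which the Burkholder and Gronwall inequalities apply.)

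\begin{lemma}\label{nondeg}
If $T>0$ and $V(x)<R$, the Malliavin matrix of $X_T^{R,x}$ is almost surely invertible. The map $x\mapsto P(T,0,x,\cdot)$ is continuous in total variation.
\end{lemma}

\begin{proof}
We recall the classical argument \cite[Section 2.3]{Nu}; for time dependent coefficients see also \cite{HLT}. In this paragraph all vector fields are formed from the truncated coefficients and evaluated at $(t,X^{R,x}_t)$. With $J_t$ the Jacobian of the flow, the Malliavin matrix is $J_T\Gamma_TJ_T^T$, where $\Gamma_t=\int_0^tJ_s^{-1}a(J_s^{-1})^Tds$. The spaces $\ker\Gamma_t$ increase as $t\downarrow0$, and their union is deterministic by Blumenthal's law. Suppose it contains $\eta\ne0$. Then, on a random interval $[0,\zeta)$ with $\zeta>0$, we have $\eta\cdot J_t^{-1}U=0$ for $U\in\cV_0$. It\^o's formula reads
\[
d(J_t^{-1}U)=J_t^{-1}\Big([Z_0,U]+\frac12\sum_{j\ge1}[Z_j,[Z_j,U]]\Big)dt+\sum_{j\ge1}J_t^{-1}[Z_j,U]\,dW_t^j .
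\]
If $\eta\cdot J_t^{-1}U$ vanishes on $[0,\zeta)$, so does its quadratic variation. Hence $[Z_j,U]$ has the same property for $j\ge1$, and so does $[Z_j,[Z_j,U]]$. The drift term then gives the property for $[Z_0,U]$. By induction $\eta\cdot U(0,x)=0$ for all $U\in\cV_{k_0}$. The truncation is inactive near $x$, so this contradicts Condition (2).

Lemma \ref{mall} now shows that the law of $X_T^{R,x}$ is continuous in total variation on $\{V<R\}$. Let $R\to\infty$ in \eqref{loc}.
\end{proof}

\begin{proposition}\label{exact}
Equation \eqref{sde} has a unique periodic measure $\rho_t$. Its moments are bounded in $t$, and \eqref{contr} and \eqref{conv} hold for $P$.
\end{proposition}

\begin{proof}
The functions $\Delta_n(x,y)=\|P^*(n\tau,0)(\delta_x-\delta_y)\|_0$ are continuous by Lemma \ref{nondeg} and non-increasing in $n$. By Condition (4), the increasing open sets $\{\Delta_n<2\}$ cover the compact set $\{V(x)+V(y)\le8K_1\}$. So the maximum of $\Delta_n$ on this set is less than $2$ for all large $n$. Apply Lemma \ref{harris} with $s_j=jn\tau$.
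\end{proof}

The next lemma, whose proof uses only Conditions (1)--(3), is a convenient test for Condition (4).

\begin{lemma}\label{control}
Suppose there is a point $x_*$ to which every $x$ can be steered on $[0,\tau]$ by the system $\dot y=\tilde b(t,y)+\sigma(t,y)w(t)$ with a smooth control $w$. Then Condition (4) holds. This is the case if $a$ is everywhere invertible.
\end{lemma}

\begin{proof}
By Lemma \ref{nondeg}, $\|P^*(\tau,0)(\delta_z-\delta_{x_*})\|_0\le1/2$ for $z$ in a neighbourhood $O$ of $x_*$. The support theorem \cite{SV} says that the solution stays uniformly close to any given controlled path with positive probability. Thus $P(\tau,0,x,O)>0$. It follows that $P(2\tau,0,x,\cdot)$ dominates a positive multiple of a probability measure within distance $1/2$ of $P(\tau,0,x_*,\cdot)$. Two such probability measures are not mutually singular. If $a$ is invertible, every smooth path is a controlled path.
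\end{proof}

\subsection{A uniform subelliptic estimate on a ball}

We need Kohn's estimate \cite{Ko} with control of its constant, so we include the proof. Let $\Lambda=(1-\Delta)^{1/2}$ on $\R^n$. Write $\|v\|$ and $(v,w)$ for the real $L^2$ norm and inner product, and $\|v\|_{(s)}=\|\Lambda^sv\|$.

\begin{lemma}\label{kohn}
Let $X_0,\ldots,X_r$ be real vector fields and $f_0,\ldots,f_r$ real functions on $\R^n$, with coefficients in a bounded subset $\mathcal B$ of $C_b^\infty(\R^n)$. Put
\[
\cP=\sum_{j\ge1}X_j^2+X_0+\sum_{j\ge1}f_jX_j+f_0 .
\]
Let $Y=[X_{j_k},[\ldots,[X_{j_1},X_{j_0}]]]$ with $k\ge0$, and let $0<\epsilon\le4^{-k}/2$. Let $\chi,\chi'\in C_c^\infty$ with $\chi'=1$ near the support of $\chi$. Then, for $s\in\R$ and smooth $u$,
\[
\|Y(\chi u)\|_{(s+\epsilon-1)}\le C\big(\|\chi'\cP u\|_{(s)}+\|\chi'u\|_{(s)}\big),
\]
where $C$ depends on the coefficients only through $\mathcal B$.
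\end{lemma}

\begin{proof}
Let $\Psi^\mu$ denote the pseudodifferential operators with symbols in $S^\mu_{1,0}$. Composition, adjoints, commutators and Sobolev bounds are uniform over bounded sets of symbols \cite[Section 18.1]{Ho3}. All operators below lie in bounded sets determined by $\mathcal B$. Sums over $j$ run from $1$ to $r$.

Put $\cN(w)=\|w\|+\sum\|X_jw\|$. Since $X_j^*=-X_j-\dv X_j$, we have $(\cP w,w)=-\sum\|X_jw\|^2+O(\|w\|\cN(w))$. Hence
\begin{equation}\label{energy}
\cN(w)^2\le C\big(|(\cP w,w)|+\|w\|^2\big).
\end{equation}
From $[X_j^2,A]=2[X_j,A]X_j+[X_j,[X_j,A]]$ we get, for $A\in\Psi^\mu$,
\begin{equation}\label{comm}
\cP A=A\cP+\sum A_jX_j+A_0,\qquad A_0,\ldots,A_r\in\Psi^\mu .
\end{equation}

\emph{Step 1.} Let $v$ be a Schwartz function and $\cE=\|\cP v\|+\|v\|$. By \eqref{energy}, $\cN(v)\le C\cE$. Expressing $X_0$ through $\cP$ and integrating by parts gives $|(X_0v,w)|\le C\cE\cN(w)$. For $A\in\Psi^\mu$ with $\mu\ge0$, \eqref{comm} gives $|(\cP Av,Av)|\le C\cE\|Av\|_{(\mu)}$. So $\cN(Av)\le C(\cE+\|Av\|_{(\mu)})$ by \eqref{energy}, and therefore
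\begin{equation}\label{pair}
|(X_jv,Av)|\le C\cE\big(\cE+\|Av\|_{(\mu)}\big),\qquad 0\le j\le r .
\end{equation}

\emph{Step 2.} We show by induction on $k$ that, with $\epsilon=4^{-k}/2$,
\begin{equation}\label{gain}
\|Yv\|_{(\epsilon-1)}\le C\cE .
\end{equation}
For $k=0$, take $A=\Lambda^{-1}X_j$ in \eqref{pair}. Suppose \eqref{gain} holds for $Y$. Put $Y'=[X_j,Y]$, $\delta=\epsilon/4$ and $S=\Lambda^{2\delta-2}Y'\in\Psi^{2\delta-1}$. Then $X_j^*S=-SX_j+S_1$ with $S_1\in\Psi^{2\delta-1}$, and
\[
\|Y'v\|^2_{(\delta-1)}=(Y'v,Sv)=-(X_jv,S^*Yv)-(X_jv,Y^*Sv)+(Yv,S_1v).
\]
The last term is at most $C\|Yv\|_{(2\delta-1)}\|v\|\le C\cE^2$. Both $A=S^*Y$ and $A=Y^*S$ belong to $\Psi^{2\delta}$ and have the form $S'Y+S''$ with $S',S''\in\Psi^{2\delta-1}$. Thus $\|Av\|_{(2\delta)}\le C(\|Yv\|_{(4\delta-1)}+\|v\|)\le C\cE$. By \eqref{pair} the first two terms are also at most $C\cE^2$, which completes the induction.

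\emph{Step 3.} Apply \eqref{gain} to $\Lambda^s(\chi u)$ and use \eqref{comm}:
\begin{equation}\label{levels}
\|Y(\chi u)\|_{(s+\epsilon-1)}\le C\Big(\|\cP(\chi u)\|_{(s)}+\sum\|X_j(\chi u)\|_{(s)}+\|\chi u\|_{(s)}\Big).
\end{equation}
Let $H=\|\chi'\cP u\|_{(s)}+\|\chi'u\|_{(s)}$. We have
\begin{equation}\label{cut}
\cP(\chi u)=\chi\cP u+2\sum X_j\big((X_j\chi)u\big)+gu,
\end{equation}
where $g$ is supported in $\operatorname{supp}\chi$ and bounded in $C^\infty$. Put $w=\Lambda^s(\chi u)$. Using \eqref{comm} and \eqref{cut}, and commuting each $X_j$ to the left, we find $\cP w=g_0+\sum X_jg_j$ with $\|g_0\|,\ldots,\|g_r\|\le CH$. So $|(\cP w,w)|\le CH\cN(w)$, and \eqref{energy} gives $\|X_j(\chi u)\|_{(s)}\le CH$ for $j\ge1$. The same bound holds for a cutoff $\tilde\chi$ lying between $\chi$ and $\chi'$. Replacing $u$ by $\tilde\chi u$ in the middle term of \eqref{cut} gives $\|\cP(\chi u)\|_{(s)}\le CH$. Insert these bounds in \eqref{levels}.
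\end{proof}

\subsection{Rapid decay of all derivatives}

Subelliptic estimates with polynomial weights were used in a similar way by Eckmann and Hairer \cite{EH}.

\begin{theorem}\label{schwartz}
Let $u_t$ be a measurable $\tau$-periodic family of signed measures with $\sup_t\|u_t\|_p<\infty$ for all $p$. If $u=u_t(dx)dt$ satisfies $\cK u=f\in\cS_\tau$ in distributions, then $u$ has a density in $\cS_\tau$.
\end{theorem}

\begin{proof}
Taking the adjoint of $Z_0+\frac12\sum Z_j^2$ gives
\[
\cK=\frac12\sum_{j\ge1}Z_j^2-Z_0+\sum_{j\ge1}(\dv Z_j)Z_j+\cK1 .
\]
By Condition (2), $Z_0$ and $\cV_{k_0}$ span $\R^{1+d}$ at every point. Hence the brackets of $Z_1,\ldots,Z_r$ and $-Z_0+\sum(\dv Z_j)Z_j$ also span, and $u$ is smooth by H\"ormander's hypoellipticity theorem \cite[Theorem 1.1]{Ho}.

Fix $z_0=(t_0,x_0)$, put $R=\langle x_0\rangle$ and translate $z_0$ to the origin. Let $\vartheta\in C_c^\infty$ be a fixed function equal to $1$ on the unit ball $B$. Take, for $j\ge1$,
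\[
X_j=R^{-\ell}\vartheta Z_j,\quad X_0=-2R^{-2\ell}\vartheta Z_0,\quad f_j=2R^{-\ell}\vartheta\dv Z_j,\quad f_0=2R^{-2\ell}\vartheta\,\cK1 .
\]
By Condition (1) these lie in a bounded subset of $C_b^\infty$ that does not depend on $z_0$. On $B$ we have $\cP=2R^{-2\ell}\cK$. Each $U\in\cV_{k_0}\cup\{Z_0\}$ equals on $B$ a bracket $Y$ as in Lemma \ref{kohn} times a constant of size at most $R^{2\ell(k_0+1)}$.

Let $G=\sum_{U\in\cV_{k_0}}UU^T$. Then
\[
\partial_i=\sum_{U\in\cV_{k_0}}(G^{-1}U)_i\,U,\qquad\partial_t=Z_0-\tilde b\cdot\nabla .
\]
By Conditions (1) and (2), each derivative of the coefficients in these identities is bounded on $B$ by a power of $R$. Let $\epsilon=4^{-k_0}/2$. Since $\|v\|_{(s+\epsilon)}\le\|v\|_{(s)}+C\|\nabla_{t,x}v\|_{(s+\epsilon-1)}$, Lemma \ref{kohn} gives, for cutoffs supported in $B$,
\begin{equation}\label{boot}
\|\chi u\|_{(s+\epsilon)}\le C_sR^{n_s}\big(\|\chi'f\|_{(s)}+\|\chi'u\|_{(s)}\big),
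\end{equation}
with $C_s,n_s$ independent of $z_0$. For every $p$, the term containing $f$ is $O(R^{-p})$, and
\[
\|\chi'u\|_{(-d-1)}\le C\|u\|_{L^1(B)}=O(R^{-p})
\]
by the moment assumption. Iterate \eqref{boot} from $s=-d-1$ with nested cutoffs equal to $1$ near the origin. Sobolev embedding then shows that each derivative of $u$ at $z_0$ is $O(R^{-p})$ for every $p$.
\end{proof}

\begin{corollary}\label{poisson}
(i) We have $\rho_t=q_0(t,x)dx$ for every $t$, where $q_0\in\cS_\tau$ and $\cK q_0=0$.

(ii) Let $f\in\cS_\tau$ with $\int f(t,x)dx=0$ for all $t$. Then
\begin{equation}\label{duhamel}
u_t=\int_{-\infty}^tP^*(t,s)f(s,\cdot)\,ds
\end{equation}
defines a function $u\in\cS_\tau$ with $(\partial_t-\cL^*)u=f$ and $\int u(t,x)dx=0$ for all $t$.
\end{corollary}

\begin{proof}
For $\phi\in C_c^\infty(\R^{1+d})$, It\^o's formula gives
\[
\int_s^\infty\E\big[(\partial_t+\cL)\phi(t,X_t^{s,x})\big]dt=-\phi(s,x).
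\]
Integrating against $\rho_s$, with $s$ to the left of the support of $\phi$, gives $\cK\rho=0$. Theorem \ref{schwartz} yields (i) for almost every $t$, and weak continuity of $\rho_t$ yields it for every $t$. By \eqref{contr}, the integral \eqref{duhamel} converges in each $\|\cdot\|_p$ and defines a bounded periodic family of mass zero. Integrating the displayed identity against $f(s,x)dxds$ gives $\cK u=-f$. Apply Theorem \ref{schwartz} again.
\end{proof}

\section{Ergodicity of the scheme uniformly in the step size}

Let $E_{t,h}(x,\cdot)$ be the law of the Euler--Maruyama step $x+v$, where
\begin{equation}\label{step}
v=v(x)=hb(t,x)+\sqrt h\,\sigma(t,x)\xi
\end{equation}
and $\xi$ is a standard Gaussian vector in $\R^r$. For superlinear coefficients the moments of this scheme may diverge \cite{HJK}, so we allow it to be modified far from the origin.

\begin{definition}
A family of Markov kernels $Q_{t,h}$, $t\in\R$, $0<h\le h_*\le1$, which is $\tau$-periodic in $t$, is an \emph{admissible Euler scheme} if the following hold.
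\begin{enumerate}
\item[(A1)] For some $\kappa>0$, $Q_{t,h}(x,\cdot)=E_{t,h}(x,\cdot)$ whenever $V(x)\le h^{-\kappa}$.
\item[(A2)] For every integer $p\ge1$ there are $\hat\beta_p,\hat c_p>0$ such that $Q_{t,h}V^p\le e^{-\hat\beta_ph}V^p+\hat c_ph$ for all $t$ and $h\le h_*$.
\end{enumerate}
\end{definition}

Admissible schemes always exist. The second one below includes a projected Euler scheme of the kind introduced in \cite{BIK}.

\begin{proposition}\label{adm}
(i) Suppose that $|b|\le C\jx$, $\sigma$ is bounded, $x\cdot b\le-\beta|x|^2+C$ with $\beta>0$, and $V=1+|x|^2$. Then the unmodified scheme $Q_{t,h}=E_{t,h}$ is admissible for some $h_*$.

(ii) In general, fix $0<\kappa<1/(12\ell)$ and $K\ge V(0)$, and let $D_h=\{V\le Kh^{-\kappa}\}$. Let $\Pi_h:\R^d\to D_h$ be any Borel map that fixes each point of $D_h$. Then $Q_{t,h}(x,\cdot)=E_{t,h}(\Pi_hx,\cdot)$ is admissible with $h_*=1$.
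\end{proposition}

\begin{proof}
Only (A2) needs proof.

(i) Put $y=x+hb(t,x)$. There is $h_*<1/\beta$, independent of $p$, such that $V(y)\le(1-\beta h)V(x)+Ch$ for $h\le h_*$. By convexity, $V^p(y)\le(1-\beta h)V^p(x)+C_ph$. Since $|D^2V^p|\le C_pV^{p-1}$ and $\sigma$ is bounded, Taylor's formula at $y$ gives $E_{t,h}V^p(x)\le V^p(y)+C_phV^{p-1}(x)$. Finally $C_pV^{p-1}\le\frac\beta2V^p+C_p'$.

(ii) Since $V(\Pi_hx)\le V(x)$, it suffices to consider $x\in D_h$. Put $\Gamma=h^{-\kappa\ell}$, so that $\sqrt h\,\Gamma^2\le1$, $|b|+|\sigma|\le C\Gamma$ and $|v|\le C\sqrt h\,\Gamma(1+|\xi|)$. On the segment from $x$ to $x+v$ we have $|D^jV|\le C\Gamma(1+|\xi|)^\ell$ for $1\le j\le3$, and hence $V\le CV(x)(1+|\xi|)^{\ell+1}$. So $|D^jV^p|\le C_pV^p(x)\Gamma^j(1+|\xi|)^{C_p}$ there. Taylor's formula gives
\[
E_{t,h}V^p(x)\le V^p(x)+h\cL V^p(x)+C_pV^p(x)\big(h^2\Gamma^4+h^{3/2}\Gamma^6\big).
\]
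The last bracket is $o(h)$ because $\kappa\ell<1/12$. Condition (3) gives (A2) for $h\le h_p$, with some $h_p>0$. For $h_p\le h\le1$, the sets $D_h$ lie in a fixed compact set. Then $Q_{t,h}V^p$ is uniformly bounded, and it is enough to enlarge $\hat c_p$.
\end{proof}

From now on we fix an admissible scheme. A \emph{grid} is an increasing sequence $(t_i)_{i\in\Z}$, unbounded in both directions, with steps $h_i=t_{i+1}-t_i\le h_*$. Its mesh is $\sup_ih_i$. Let $\hat X$ be the Markov chain that moves from time $t_i$ to time $t_{i+1}$ by $Q_{t_i,h_i}$, and let $\hat P(t_i,t_j,x,\cdot)$ be its transition probabilities. Iterating (A2) shows that $\hat P$ satisfies \eqref{mom} with constants $\hat\beta_p$ and $\hat K_p=\hat c_pe^{\hat\beta_p}/\hat\beta_p$, whatever the grid.

\begin{lemma}\label{tvconv}
Fix $T>0$. For a given grid, let $s$ and $s'$ be its first points in $[0,\infty)$ and $[T,\infty)$. As the mesh tends to zero, $\|\hat P(s',s,x,\cdot)-P(T,0,x,\cdot)\|_0\to0$, uniformly in the grid and for $x$ in compact sets.
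\end{lemma}

\begin{proof}
By compactness and Lemma \ref{nondeg}, it suffices to take grids with mesh tending to zero and points $x_k\to x$, and to prove that $\hat P(s_k',s_k,x_k,\cdot)\to P(T,0,x,\cdot)$. Fix $R>\sup_kV(x_k)$. Let $F_k$ be the value at $s_k'$ of the Euler scheme with coefficients $\chi_Rb,\chi_R\sigma$ on the $k$th grid, driven by $W$ and started from $x_k$ at $s_k$. For large $k$, (A1) shows that this scheme and $\hat X$ have the same law up to the exit from $\{V\le R\}$. By (A2), $V(\hat X_{t_i})-\hat c_1t_i$ is a supermartingale. Therefore
\[
\|\hat P(s_k',s_k,x_k,\cdot)-\mathrm{Law}(F_k)\|_0\le2\big(V(x_k)+\hat c_1(T+1)\big)/R .
\]
The $F_k$ are bounded in every $\D^{2,p}$ and converge in $L^2$ to $X_T^{R,x}$. By Lemmas \ref{mall} and \ref{nondeg}, their laws converge in total variation. Use \eqref{loc} and let $R\to\infty$.
\end{proof}

\begin{proposition}\label{stable}
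There are $h_0\in(0,h_*]$ and $\lambda>0$, and for each $p\ge0$ a constant $C_p$, such that on every grid of mesh at most $h_0$
\begin{equation}\label{stab}
\|\hat P^*(t_i,t_j)\nu\|_p\le C_pe^{-\lambda(t_i-t_j)}\|\nu\|_{p+1}\quad\text{if }\nu(\R^d)=0,\ j\le i.
\end{equation}
For $t_i=ih$ with $h=\tau/N\le h_0$, the scheme has a unique periodic measure $\hat\rho_i^h=\hat\rho^h_{i+N}$. Its moments are bounded, and \eqref{conv} holds for it, uniformly in $h$.
\end{proposition}

\begin{proof}
By Proposition \ref{exact}, choose $T=n\tau$ with $T-1\ge\hat\beta_1^{-1}\log4$ and
\[
\|P^*(T,0)(\delta_x-\delta_y)\|_0\le1/2\quad\text{whenever }V(x)+V(y)\le8\hat K_1 .
\]
Let $s_j$ be the first grid point in $[jT,\infty)$. By periodicity, Lemma \ref{tvconv} applies to each block $[s_j,s_{j+1}]$ after shifting the grid by $jT$. Hence there is $h_0$ such that \eqref{dob} holds for $\hat P$ with $\alpha=1/2$ whenever the mesh is at most $h_0$. Apply Lemma \ref{harris} with $T_1=T+1$.
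\end{proof}

\section{Error expansion for the approximation to periodic measures}

Define functions $c_{j,\alpha}(t,x)$ and differential operators $\mathcal A_j$ in $x$ by
\[
\frac1{j!}\Big(b\cdot\zeta+\frac12\zeta^Ta\zeta\Big)^j=\sum_\alpha c_{j,\alpha}\zeta^\alpha,\qquad \mathcal A_j=\sum_\alpha c_{j,\alpha}\partial^\alpha .
\]
Thus $\mathcal A_0$ is the identity, $\mathcal A_1=\cL$, and $c_{j,\alpha}=0$ unless $j\le|\alpha|\le2j$. The Gaussian moment generating function shows that the increment \eqref{step} satisfies
\begin{equation}\label{gauss}
\E[v^\alpha]/\alpha!=\sum_jh^jc_{j,\alpha}.
\end{equation}
We first expand one step of the scheme acting on a smooth density.

\begin{lemma}\label{consist}
Let $m,p\ge0$. Uniformly in $t$, in $h\le h_*$ and for $g$ in a bounded subset of the Schwartz space $\cS(\R^d)$,
\[
\Big\|Q_{t,h}^*g-\sum_{j=0}^mh^j\mathcal A_j^*(t)g\Big\|_p\le Ch^{m+1}.
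\]
\end{lemma}

\begin{proof}
By (A2), $Q^*_{t,h}$ is uniformly bounded for $\|\cdot\|_p$, so we may assume that $h$ is small. Choose $\kappa'>0$ with $\kappa'\ell<\min(\kappa,1/8)$. Multiply $g$ by $\chi(h^{\kappa'}x)$, where $\chi$ is a smooth cutoff equal to $1$ on $\{|x|\le1\}$ and to $0$ on $\{|x|\ge2\}$. This changes each Schwartz seminorm by less than any power of $h$. We may therefore assume that $g$ is supported in $\{|x|\le2h^{-\kappa'}\}$. On this set $Q_{t,h}=E_{t,h}$ by (A1).

Take $\phi\in C_c^\infty$ with $|\phi|\le V^p$. Put $n=2m+2$ and
\[
\mathcal R(\xi)=\int\phi(x+v)g\,dx-\sum_{|\alpha|<n}\frac{(-1)^{|\alpha|}}{\alpha!}\int\phi\,\partial^\alpha(v^\alpha g)\,dx .
\]
By \eqref{gauss}, the expectation of the sum is $\sum_{j\le m}h^j\int\phi\,\mathcal A_j^*g\,dx+O(h^{m+1})$. It remains to show that $\E|\mathcal R(\xi)|\le Ch^{m+1}$, uniformly in $\phi$. Direct estimation gives $|\mathcal R(\xi)|\le C(1+|\xi|)^C$, so the event $|\xi|>h^{-1/8}$ contributes less than any power of $h$.

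Suppose $|\xi|\le h^{-1/8}$. On the support of $g$,
\begin{equation}\label{vsmall}
|\partial^\beta v|\le C_\beta\sqrt h\,\jx^\ell(1+|\xi|)\le C_\beta'h^{1/4}\quad\text{for all }\beta .
\end{equation}
With $\Phi_\theta(x)=x+\theta v(x)$, Taylor's formula gives
\[
\mathcal R(\xi)=\sum_{|\alpha|=n}\frac n{\alpha!}\int_0^1(1-\theta)^{n-1}\int(\partial^\alpha\phi)(\Phi_\theta(x))\,v^\alpha g\,dx\,d\theta .
\]
By \eqref{vsmall}, $J=(D\Phi_\theta)^{-1}$ exists near the support of $g$, and each of its derivatives is uniformly bounded there. For any smooth $\psi$ we have $(\partial_i\psi)\circ\Phi_\theta=\sum_jJ_{ji}\partial_j(\psi\circ\Phi_\theta)$. Using this identity and integrating by parts $n$ times removes all derivatives from $\phi$:
\[
|\mathcal R(\xi)|\le C\sup_{0\le\theta\le1}\sum_{|\alpha|=n}\sum_{|\beta|\le n}\int V^p(\Phi_\theta(x))\,|\partial^\beta(v^\alpha g)|\,dx\le Ch^{n/2}(1+|\xi|)^n .
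\]
In the last step we used $V^p(\Phi_\theta(x))\le C\jx^{p\ell}$, the first inequality in \eqref{vsmall} and the rapid decay of $g$. Taking expectations finishes the proof.
\end{proof}

Put $\mathcal B_j=\mathcal A_j^*-\frac1{j!}\partial_t^j$ for $j\ge1$, so that $\mathcal B_1=\cK$. Starting from the density $q_0$ of $\rho$, define $q_k\in\cS_\tau$ recursively as the solution \eqref{duhamel} of
\begin{equation}\label{hier}
(\partial_t-\cL^*)q_k=\sum_{j=2}^{k+1}\mathcal B_jq_{k+1-j},\qquad\int q_k(t,x)\,dx=0,\qquad k\ge1 .
\end{equation}
Corollary \ref{poisson} applies at each stage. Indeed, the right-hand side belongs to $\cS_\tau$. It has zero integral in $x$, because $\mathcal A_j1=0$ and the preceding functions have constant mass. The $q_k$ depend only on $b$ and $\sigma$, and not on how the scheme is truncated.

\begin{theorem}\label{main}
Assume Conditions (1)--(4), take an admissible Euler scheme, and let $h_0$ be as in Proposition \ref{stable}. For all integers $m,p\ge0$ there is $C_{m,p}$ such that, for every $h=\tau/N\le h_0$,
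\begin{equation}\label{expansion}
\max_i\Big\|\hat\rho_i^h-\rho_{ih}-\sum_{k=1}^mh^kq_k(ih,\cdot)\Big\|_p\le C_{m,p}h^{m+1}.
\end{equation}
Moreover, the order of convergence is exactly one: for every $p\ge0$,
\begin{equation}\label{sharp}
\lim_{N\to\infty}\frac1h\max_i\|\hat\rho_i^h-\rho_{ih}\|_p=\max_t\int V^p(x)|q_1(t,x)|\,dx\in(0,\infty).
\end{equation}
\end{theorem}

\begin{proof}
Let $t_i=ih$ and $u(t)=\sum_{k=0}^mh^kq_k(t,\cdot)$, which has mass one. Consider the defect
\[
\varrho_i=Q_{t_i,h}^*u(t_i)-u(t_{i+1}),
\]
which has mass zero. Lemma \ref{consist} and Taylor's formula in $t$ give
\[
\varrho_i=\sum_{j=1}^{m+1}\sum_{k=0}^mh^{j+k}(\mathcal B_jq_k)(t_i,\cdot)+O(h^{m+2})
\]
in $\|\cdot\|_{p+1}$, uniformly in $i$. For $1\le n\le m+1$, the coefficient of $h^n$ is $\sum_{j=1}^n\mathcal B_jq_{n-j}$. It vanishes by $\cK q_0=0$ and \eqref{hier}. Hence $\|\varrho_i\|_{p+1}\le Ch^{m+2}$.

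The error $e_i=\hat\rho_i^h-u(t_i)$ has mass zero and satisfies $e_{i+1}=Q_{t_i,h}^*e_i+\varrho_i$. For $j<i$ we obtain
\begin{equation}\label{telescope}
e_i=\hat P^*(t_i,t_j)e_j+\sum_{k=j}^{i-1}\hat P^*(t_i,t_{k+1})\varrho_k .
\end{equation}
The sequence $\|e_j\|_{p+1}$ is bounded. Apply \eqref{stab} and let $j\to-\infty$:
\[
\|e_i\|_p\le Ch^{m+2}\sum_{n\ge0}e^{-\lambda nh}\le Ch^{m+1}.
\]
This proves \eqref{expansion}. The case $m=1$ gives the limit in \eqref{sharp}, and it remains to show that $q_1\not\equiv0$.

For $k=1$, equation \eqref{hier} reads $(\partial_t-\cL^*)q_1=\mathcal A_2^*q_0-\frac12\partial_t^2q_0$. Multiply by $|x|^2$ and integrate over $[0,\tau]\times\R^d$. The time derivatives drop out by periodicity, and $\mathcal A_2|x|^2=|b|^2$. Therefore
\begin{equation}\label{virial}
\int_0^\tau\!\!\int(2x\cdot b+|\sigma|^2)\,q_1\,dxdt=-\int_0^\tau\!\!\int|b|^2q_0\,dxdt .
\end{equation}
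If $q_1\equiv0$, then $b=0$ on the non-empty open set $\{q_0>0\}$. Testing $\cK q_0=0$ against $|x|^2$ in the same way gives $\int_0^\tau\!\int|\sigma|^2q_0\,dxdt=0$. Then $\sigma$, and with it every field in $\cV_{k_0}$, vanishes on that open set. This contradicts Condition (2).
\end{proof}

\begin{corollary}\label{average}
Let $\bar\rho=\frac1\tau\int_0^\tau\rho_tdt$, $\bar{\hat\rho}^{\,h}=\frac1N\sum_{i=0}^{N-1}\hat\rho_i^h$ and $\bar q_k=\frac1\tau\int_0^\tau q_k(t,\cdot)dt$. Then, for all $m,p\ge0$,
\[
\Big\|\bar{\hat\rho}^{\,h}-\bar\rho-\sum_{k=1}^mh^k\bar q_k\Big\|_p\le C_{m,p}h^{m+1}.
\]
\end{corollary}

\begin{proof}
Average \eqref{expansion} over $i$. Each $q_k$ is a smooth periodic function of $t$ with values in $L^1(V^pdx)$. By the Euler--Maclaurin formula, the error of the rectangle rule for it is smaller than any power of $h$.
\end{proof}

In view of Remark \ref{compare} and Proposition \ref{adm}(i), the case $m=0$ contains \eqref{old}. Next we cancel the leading terms with the Richardson--Romberg weights (see \cite{Pa})
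\[
w_j=\frac{(-1)^{m-j}j^m}{j!\,(m-j)!},\qquad1\le j\le m .
\]
They satisfy $\sum_jw_j=1$ and $\sum_jw_jj^{-k}=0$ for $1\le k<m$.

\begin{corollary}\label{rr}
Let $m\ge1$, $h=\tau/N\le h_0$ and $t=ih\in[0,\tau)$. Then
\[
\Big\|\sum_{j=1}^mw_j\hat\rho^{\,h/j}_{ji}-\rho_t\Big\|_p\le C_{m,p}h^m .
\]
Let $\phi$ be Borel with $|\phi|\le V^p$. Run the scheme with step $h/j$ from $x$ at time $0$, and put $S_j=\frac1n\sum_{k=1}^n\phi(\hat X^{h/j}_{t+k\tau})$. Then
\[
\E\Big|\sum_{j=1}^mw_jS_j-\int\phi\,d\rho_t\Big|^2\le C_{m,p,x}\Big(h^{2m}+\frac1n\Big).
\]
\end{corollary}

\begin{proof}
The first bound follows from \eqref{expansion} with $m-1$ in place of $m$. For the second, fix $j$ and put $Y_k=\phi(\hat X^{h/j}_{t+k\tau})-\int\phi\,d\hat\rho^{\,h/j}_{ji}$. For $l\ge k$, the Markov property and Proposition \ref{stable} give
\[
|\E[Y_kY_l]|\le Ce^{-\lambda\tau(l-k)}\,\E V^{2p+1}(\hat X^{h/j}_{t+k\tau})\le C_xe^{-\lambda\tau(l-k)} .
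\]
Hence $\E|\frac1n\sum_kY_k|^2\le C_x/n$. Combine this with the first bound.
\end{proof}

So root mean square error $\varepsilon$ is reached in $O(\varepsilon^{-2-1/m})$ steps, compared with $O(\varepsilon^{-3})$ for $m=1$. Our last result allows steps that vary and do not divide the period.

\begin{theorem}\label{variable}
Under the assumptions of Theorem \ref{main}, on every grid of mesh at most $h_0$ and for all $n\ge1$ and $p\ge0$,
\[
\|\hat P(t_n,t_0,x,\cdot)-\rho_{t_n}\|_p\le C_p\Big(e^{-\lambda(t_n-t_0)}V^{p+1}(x)+\sum_{k=0}^{n-1}h_k^2e^{-\lambda(t_n-t_{k+1})}\Big).
\]
If $\limsup_{n\to\infty}(h_n-h_{n+1})/h_{n+1}^2<\lambda$, the right-hand side is $O(h_n)V^{p+1}(x)$. This holds for $h_n=c(n+1)^{-\theta}$ with $0<c\le h_0$ and $0<\theta<1$.
\end{theorem}

\begin{proof}
Put $e_i=\hat P(t_i,t_0,x,\cdot)-\rho_{t_i}$ and $\varrho_i=Q_{t_i,h_i}^*\rho_{t_i}-\rho_{t_{i+1}}$. Lemma \ref{consist} and $\cK q_0=0$ give $\|\varrho_i\|_{p+1}\le Ch_i^2$. The bound follows from \eqref{telescope} with $j=0$ and \eqref{stab}.

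Choose $\lambda'\in(0,\lambda)$ larger than the upper limit. Then $h_k/h_{k+1}\le e^{\lambda'h_{k+1}}$ for large $k$, so $h_k\le Ch_ne^{\lambda'(t_n-t_{k+1})}$ for $0\le k<n$. The sum is thus at most $Ch_n\sum_kh_ke^{-(\lambda-\lambda')(t_n-t_{k+1})}\le Ch_n$. The case $k=0$ gives $e^{-\lambda(t_n-t_0)}\le Ch_n$. For $h_n=c(n+1)^{-\theta}$ the upper limit is zero.
\end{proof}

\section{Examples}

\begin{example}
The temperature model of \cite{BB}, in the form used in \cite{FLZ}, is
\[
dX_t=\big(a_0+a_1\cos(\omega(t-a_2))-\pi X_t\big)dt+\sigma\,dW_t,\qquad\omega=2\pi/365,\quad\sigma>0 .
\]
For small $h$, the periodic measure of the Euler scheme is Gaussian with variance $\sigma^2/(2\pi-\pi^2h)$. Its mean oscillates about $a_0/\pi$ with amplitude $|a_1|/|\pi+(e^{\mathrm i\omega h}-1)/h|$. Expanding in $h$ gives
\[
\int x^2\bar q_1(x)\,dx=\frac{\sigma^2}4+\frac{\pi\omega^2a_1^2}{2(\pi^2+\omega^2)^2}>0 .
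\]
So averaging over the phase does not in general raise the order, whereas Corollary \ref{rr} does.
\end{example}

\begin{example}
The stochastic resonance model \cite{BPSV} is
\[
dX_t=(X_t-X_t^3+A\cos Bt)\,dt+\sigma\,dW_t,\qquad\sigma>0 .
\]
Conditions (1)--(4) hold with $V=1+x^2$ and $\ell=3$, by Remark \ref{compare}. Theorem \ref{main} applies to the scheme of Proposition \ref{adm}(ii), with $\Pi_h$ the projection onto the interval $D_h$. Taking $\phi=\mathbf 1_{(0,\infty)}$ in Corollary \ref{rr} gives the probability of occupying the right-hand well at a given phase, to any order in $h$. The same holds if $\sigma$ is replaced by an unbounded, time dependent coefficient such as $(2+\sin Bt)\jx^{3/2}$.
\end{example}

\begin{example}
With inertia, the preceding model becomes the forced Duffing oscillator
\[
dY_t=U_t\,dt,\qquad dU_t=(Y_t-Y_t^3-\gamma U_t+A\cos Bt)\,dt+\sigma\,dW_t,\qquad\gamma,\sigma>0 .
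\]
Here $Z_1=\sigma\partial_u$ and $[Z_0,Z_1]=-\sigma(\partial_y-\gamma\partial_u)$, so Condition (2) holds with $k_0=1$. Take
\[
V=C_0+\tfrac12u^2+\tfrac14y^4-\tfrac12y^2+\tfrac\gamma2yu+\tfrac{\gamma^2}4y^2 .
\]
For large $C_0$, $V$ is comparable to $1+u^2+y^4$ and dominates $\langle(y,u)\rangle$. A direct computation gives, for some $c>0$,
\[
\cL V=-\tfrac\gamma2(u^2+y^4-y^2)+A\cos(Bt)\big(u+\tfrac\gamma2y\big)+\tfrac12\sigma^2\le-cV+C .
\]
Since $|\partial_uV|^2\le CV$, Condition (3) follows with $\ell=4$. Every smooth path $(y(t),\dot y(t))$ is a controlled path, so Lemma \ref{control} gives Condition (4). Theorems \ref{main} and \ref{variable} therefore apply to this equation, which is degenerate, superlinear and non-convex.
\end{example}

\end{document}
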